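\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\l{\lambda}
\def\e{\epsilon}
\def\cC{{\mathcal C}^+_k}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\G{\Gamma^+_k}
\def\bG{\overline{\Gamma}{}^+_k}
\def\bn{\bar\nabla}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rmax}{max}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Gursky-Streets equations: sharp range]{The Gursky-Streets equations: sharp range and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

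\begin{abstract}
The Gursky-Streets equation is a degenerate elliptic equation for paths of conformal metrics whose Schouten tensors lie in the cone $\Gamma^+_k$. Its perturbation was solved with uniform $C^{1,1}$ estimates by W. He for $k=2$, $n\geq 4$, and by He-Xu-Zhang for $2k\leq n$. We settle the remaining range $2k>n$, which includes $k=2$, $n=3$. In this range we prove smooth solvability and uniform $C^{1,1}$ estimates when the endpoints are close in $C^2$ and the perturbation is small. Without these restrictions the theorem is false: every admissible conformal class contains endpoints, arbitrarily close in $C^{1,\alpha}$, for which neither the geodesic equation nor any small perturbation of it has a $C^1$ solution. We also prove that viscosity solutions are unique for all $k\geq 2$, and that $C^{1,1}$ cannot be improved to $C^2$ when $2k\leq n$.
\end{abstract}

\maketitle

\section{Introduction}

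In their work on uniqueness for the $\sigma_2$-Yamabe problem in dimension four, Gursky and Streets \cite{GS} put a formal Riemannian metric on the space of admissible conformal metrics. Their model is the space of K\"ahler metrics, where geodesics are $C^{1,1}$ by Chen \cite{Chen} and Chu-Tosatti-Weinkove \cite{CTW}, and in general not $C^2$ by Lempert-Vivas \cite{LV} and Darvas-Lempert \cite{DL}. In this paper we determine how far this analogy goes for the Gursky-Streets equations.

We first recall the setting. Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\geq 3$, and let $2\leq k\leq n$. We assume that the Schouten tensor $A$ of $g$ lies in $\G=\{\sigma_1>0,\dots,\sigma_k>0\}$. The Schouten tensor of $g_u=e^{-2u}g$ is
\[
A_u=A+\nabla^2u+N(\nabla u),\qquad N(p):=p\otimes p-\tfrac12|p|^2g .
\]
We call $u$ \emph{admissible} if $A_u\in\G$, and we write $\cC$ for the set of smooth admissible functions on $M$. Given $u_0,u_1\in\cC$, we consider on $X=[0,1]\times M$ the Dirichlet problem
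\begin{equation}\label{GS}
\begin{gathered}
u_{tt}\sigma_k(A_u)-\langle T_{k-1}(A_u),\nabla u_t\otimes\nabla u_t\rangle=f,\\
u(0,\cdot)=u_0,\qquad u(1,\cdot)=u_1,
\end{gathered}
\end{equation}
where $T_{k-1}$ is the Newton transformation. Throughout, $f$ is smooth and is either positive or identically zero. For $n=4$, $k=2$ and $f=0$ this is the geodesic equation of \cite{GS}. We call solutions with $f=0$ \emph{geodesics} for all $n$ and $k$.

Gursky and Streets obtained uniform $C^1$ estimates for a regularization of \eqref{GS}. Uniform second order estimates were proved by He \cite{He} for $k=2$, $n\geq4$, and were extended by He-Xu-Zhang \cite{HXZ}.

\begin{thm}[He, He-Xu-Zhang]\label{known1}
Let $2k\leq n$. For all $u_0,u_1\in\cC$ and $f>0$, the problem \eqref{GS} has a unique smooth admissible solution. The solutions with $f=s\in(0,1]$ are uniformly bounded in $C^2(X)$, and they converge to a $C^{1,1}$ geodesic as $s\to0$.
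\end{thm}

The proofs use the sign of a quadratic form produced by $N$, and this sign is lost when $2k>n$. The first case left open is $n=3$, $k=2$, which is discussed in \cite{He}. To our knowledge, the best result for $2k>n$ is due to Huang-Sui-Xie \cite{HSX}. They solve the equation with $A_u$ replaced by $A_u+\gamma(\Delta u) g$, $\gamma>0$, with $C^1$ estimates independent of $\gamma$. In the limit they obtain the following.

\begin{thm}[Huang-Sui-Xie]\label{known2}
For every $k$ and all $u_0,u_1\in\cC$, the problem \eqref{GS} has a Lipschitz viscosity solution.
\end{thm}

Our first result extends Theorem \ref{known1} to all $n$ and $k$ for nearby endpoints.

\begin{thm}\label{main1}
Let $2\leq k\leq n$ and $\Lambda\geq1$. There is $\e=\e(M,g,k,\Lambda)>0$ with the following property. Suppose that $u_0,u_1\in\cC$ and $f>0$ satisfy
\begin{equation}\label{hyp}
|u_i|_{C^2}\leq\Lambda,\quad A_{u_i}-\Lambda^{-1}g\in\G,\quad |u_1-u_0|_{C^0}\leq\e,\quad |f^{\frac1{k+1}}|_{C^2}\leq\e .
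\end{equation}
Then \eqref{GS} has a unique smooth admissible solution, and
\[
|u|_{C^1}+|\nabla^2u|+\big(t(1-t)\big)^{3/2}u_{tt}\leq C,\qquad u_{tt}+|\nabla u_t|\leq C'.
\]
Here $C$ depends only on $M,g,k,\Lambda$, and $C'$ depends in addition on $|u_i|_{C^3}$. In particular $u_0$ and $u_1$ are joined by a $C^{1,1}$ geodesic.
\end{thm}

The conditions on the endpoints hold on a $C^2$ neighborhood of the diagonal of $\cC\times\cC$. Our second result shows that for $2k>n$ the $C^2$ topology cannot be replaced by any $C^{1,\alpha}$ topology, and that the restriction on $f$ cannot be removed, even when $u_0=u_1$.

\begin{thm}\label{main2}
Let $2k>n$, and let $(M,g)$ be any manifold as above.
\begin{enumerate}
\item Given $u_*\in\cC$ and $\alpha\in(0,1)$, there are $u_0,u_1\in\cC$ arbitrarily close to $u_*$ in $C^{1,\alpha}$, and $s_0>0$, such that for $0\leq f\leq s_0$ no viscosity solution of \eqref{GS} is $C^1$ on $(0,1)\times M$.
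\item For every pair $u_0,u_1\in\cC$ there is a smooth $f>0$ such that no viscosity solution of \eqref{GS} is $C^1$ on $(0,1)\times M$.
\end{enumerate}
\end{thm}

So even the nondegenerate problem can fail to have a classical admissible solution. Singularities also occur for very simple data. We show in the Appendix that on $S^3$, with $k=2$, the geodesic from the round metric to its pullback by a dilation of ratio greater than $27$ is not $C^1$.

The next result shows that $C^{1,1}$ is the best one can have in Theorem \ref{known1}.

\begin{thm}\label{main3}
Let $2\leq k<n$. There are $u_0,u_1\in\cC$ joined by a $C^{1,1}$ geodesic $u$ such that $u(t,\cdot)\notin C^2(M)$ for every $t\in(0,1)$.
\end{thm}

Finally we prove uniqueness. For $C^{1,1}$ geodesics this was conjectured in \cite{He} and proved in \cite{HXZ} when $2k\leq n$.

\begin{thm}\label{main4}
For $2\leq k\leq n$, the continuous viscosity solution of \eqref{GS} is unique.
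\end{thm}

Together these results give the following statement in every admissible conformal class.

\begin{cor}
The conclusion of Theorem \ref{known1} holds if and only if $2k\leq n$. Any two points of $\cC$ are joined by a unique geodesic. If $2k\leq n$, it is $C^{1,1}$ and in general not $C^2$. If $2k>n$, it is Lipschitz and in general not $C^1$.
\end{cor}

\begin{rmk}
For Theorem \ref{main1} we estimate $\nabla^2u$ and $u_{tt}$ in terms of each other. A weighted bound on $u_{tt}$ allows the unfavorable quadratic form to be absorbed by $-K\sqrt{t(1-t)}$, where $K=\max\sigma_1(A_u)$. The idea of putting such a maximum into the barrier is taken from the four-dimensional argument of \cite{He}. An estimate of Pogorelov type then returns the weighted bound with a better constant. For regularity near the diagonal in the K\"ahler setting, by different methods, see \cite{CFH}.
\end{rmk}

\begin{rmk}
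Behind Theorem \ref{main2} is the fact that $-N(p)\notin\bG$ when $2k>n$ and $p\neq 0$, so that the average of two admissible functions need not be admissible. On the other hand, $\min_tu$ is weakly admissible whenever $u$ is a $C^1$ solution. We choose endpoints which force $\min_t u$ to follow a bad average across a thin slab. Lipschitz solutions which are not $C^1$ were found for a different conformal equation, the $\sigma_k$-Loewner-Nirenberg problem, by Li-Nguyen \cite{LN}.
\end{rmk}

\section{Preliminary}

We identify symmetric $2$-tensors with matrices by means of orthonormal frames. We use the following standard facts \cite{CNS}. The set $\G$ is an open convex cone containing the positive definite matrices. On it $\sigma_k^{1/k}$ is concave and $T_{k-1}>0$. For $W,S\in\bG$ we have $\langle T_{k-1}(W),S\rangle\geq0$. Since $k\geq2$, we also have $|S|\leq\sigma_1(S)$ on $\bG$. Put
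\[
R=\begin{pmatrix}R_{00}&Y\\ Y^t&W\end{pmatrix},\qquad
R_u=\begin{pmatrix}u_{tt}&\nabla u_t\\ \nabla u_t&A_u\end{pmatrix},
\]
and let $F(R)=R_{00}\sigma_k(W)-\langle T_{k-1}(W),Y\otimes Y\rangle$. The equation is $F(R_u)=f$. As $\sigma_k$ is affine in rank one directions, we have, for $R_{00}>0$,
\begin{equation}\label{schur}
F(R)=R_{00}\,\sigma_k(B),\qquad B:=W-R_{00}^{-1}Y\otimes Y,
\end{equation}
and
\[
\cS:=\{W\in\G,\ F(R)>0\}=\{R_{00}>0,\ B\in\G\}.
\]
The identity \eqref{schur} is from \cite{GS}; the Schur complement $B$ is used systematically by Jin \cite{Jin} for the complex analogue. By \cite[Theorem 2.1]{HXZ}, $\cS$ is a convex cone and $F^{1/(k+1)}$ is concave on it. In particular, adding a nonnegative matrix preserves $\cS$ and $\overline\cS$, and does not decrease $F$ there.

\begin{defn}
A function $u\in C(X)$ is a \emph{viscosity solution} if the following hold at each point of $(0,1)\times M$, for all $C^2$ functions $\phi$.
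\begin{enumerate}
\item If $u-\phi$ has a local maximum, then $R_\phi\in\overline\cS$ and $F(R_\phi)\geq f$.
\item If $u-\phi$ has a local minimum and $R_\phi\in\cS$, then $F(R_\phi)\leq f$.
\end{enumerate}
\end{defn}

Admissible $C^2$ solutions with $f>0$ are viscosity solutions, and the notion is stable under uniform limits. Replacing $g$ by a conformal background metric only multiplies $f$ by a fixed positive function. We write
\[
\rho=t(1-t).
\]

\begin{lemma}\label{barrier}
A viscosity solution $u$ is convex in $t$. Let $\Omega\subset M$ be open, let $a$ be smooth and admissible on $\overline\Omega$, and let $\ell(t)$ be affine. If $u\geq a+\ell$ on the boundary of $[t_0,t_1]\times\overline\Omega$, then in this set
\[
u\geq a+\ell-\frac{\min(t-t_0,t_1-t)}{\min\sigma_k(A_a)}\int_{t_0}^{t_1}\max_Mf\,dt .
\]
In particular, a solution of \eqref{GS} is Lipschitz in $t$, with
\begin{equation}\label{ut}
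|u_t|\leq|u_1-u_0|_{C^0}+\frac{\sup f}{\min_i\min_M\sigma_k(A_{u_i})}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $u(\cdot,x_1)$ exceeds its chord $\ell$ somewhere on $[t_0,t_1]$. Take $\phi=\ell+\eta(t-t_0)(t_1-t)+j\dist(\cdot,x_1)^2$, with $\eta>0$ small and then $j$ large. Then $u-\phi$ has an interior maximum, at a point with $x$ near $x_1$. This is impossible because $\phi_{tt}<0$.

Next let $\chi(t_0)=\chi(t_1)=0$ and $\chi''=\eta+\max_Mf/\min\sigma_k(A_a)$. Then $\phi=a+\ell+\chi$ satisfies $R_\phi\in\cS$ and $F(R_\phi)>f$. Hence $u-\phi$ has no interior minimum, and $u\geq\phi$. Use $|\chi'|\leq\int\chi''$ and let $\eta\to0$. For \eqref{ut}, take $a=u_0$ and $\ell=-t|u_1-u_0|_{C^0}$, do the same at $t=1$, and use convexity.
\end{proof}

We need two ways of building admissible functions. Let $\vartheta$ be a smooth function of one variable and $p=\nabla(a-b)$. Since $N$ is quadratic,
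\begin{equation}\label{mix}
A_{b+\vartheta(a-b)}=\vartheta'A_a+(1-\vartheta')A_b+\vartheta''p\otimes p-\vartheta'(1-\vartheta')N(p).
\end{equation}
If $0\leq\vartheta'\leq1$ and $\vartheta''\geq\vartheta'(1-\vartheta')$, the right side is at least $\vartheta'A_a+(1-\vartheta')A_b$. This shows that $\log((1-s)e^a+se^b)$, $s\in[0,1]$, is admissible when $a$ and $b$ are, as in \cite{Via}. So any two points of $\cC$ are joined by a smooth path in $\cC$.

The same applies to the regularized maximum. Let $\vartheta$ vanish on $(-\infty,-1]$, with $\vartheta''$ an even bump function of mass one, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Then $\vartheta''\geq\min(\vartheta',1-\vartheta')$. Therefore, for $0<\eta\leq1$,
\[
\rmax_\eta(a,b):=b+\eta\,\vartheta\big((a-b)/\eta\big)
\]
is admissible wherever $a$ and $b$ are. It lies between $\max(a,b)$ and $\max(a,b)+\eta$, and it equals $\max(a,b)$ where $|a-b|\geq\eta$.

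The second tool is a logarithmic cutoff. Take normal coordinates at a point $x_0$, write $\B_r=\{|x|<r\}$, and put $S[x]=\frac12S_{ij}x^ix^j$ for a symmetric matrix $S$. Let $\chi_r(x)=\chi(\log|x|/\log r)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi_r=1$ on $\B_{r^2}$, $\chi_r=0$ outside $\B_r$, and $|x||\p\chi_r|+|x|^2|\p^2\chi_r|\leq C/|\log r|$. Hence, uniformly as $r\to0$,
\begin{equation}\label{cutoff}
\big|\chi_rS[x]\big|_{C^1}=o(1),\qquad \nabla^2\big(\chi_rS[x]\big)=\chi_rS+o(1).
\end{equation}

Finally we fix a boundary point of the cone. Let
\[
\mu=\frac{n-k}{k},\qquad S_0=\diag(1,\dots,1,-\mu),\qquad P=\binom{n-1}{k-1}^{-1}\sigma_k .
\]
Then $P(S_0+s\,e_n\otimes e_n)=s$, and $\sigma_j(S_0)>0$ for $j<k$. Thus $S_0\in\p\G$, and $\G=\{P>0\}$ near $S_0$. By symmetry and Euler's identity,
\begin{equation}\label{beta}
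P'(S_0)=\diag\Big(\frac{\mu}{n-1},\dots,\frac{\mu}{n-1},1\Big),\qquad
\langle P'(S_0),N(e_n)\rangle=\beta:=\frac{2k-n}{2k}.
\end{equation}

\section{A priori estimates}

In this section we prove Theorems \ref{main1} and \ref{main4}. In the first two subsections $u$ is a smooth admissible solution, the data satisfy \eqref{hyp} with $\e\leq1$, and we assume
\begin{equation}\label{boot}
|\nabla(u-u_0)|\leq1,\qquad \rho^{3/2}u_{tt}\leq\tfrac1{16}.
\end{equation}
We will show that both inequalities improve when $\e$ is small. Constants $C$ and $C'$ have the dependence stated in Theorem \ref{main1}, and do not depend on $\e$. By \eqref{ut},
\begin{equation}\label{c0}
|u_t|+|u-u_0|+|u-u_1|\leq C\e .
\end{equation}

\subsection{The linearized operator}
Let $G=\log F$ and $h=f^{1/(k+1)}$, so that $G(R_u)=(k+1)\log h$. With $B$ the Schur complement of $R_u$, put
\[
\xi=\frac{\nabla u_t}{u_{tt}},\quad T=\frac{T_{k-1}(B)}{\sigma_k(B)},\quad \cT=\operatorname{tr}T,\quad q=\frac1{u_{tt}}+|\xi|_T^2,\quad \bn\phi=\nabla\phi-\phi_t\xi,
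\]
where $|Y|_T^2=T(Y,Y)\leq\cT|Y|^2$. Since $\sigma_1(B)>0$,
\begin{equation}\label{K}
u_{tt}|\xi|^2=|\xi||\nabla u_t|\leq\sigma_1(A_u)\leq K:=\max_X\sigma_1(A_u).
\end{equation}
Maclaurin's inequality gives $\cT\geq c\,\sigma_k(B)^{-1/k}$, that is, $\cT^ku_{tt}^{-1}\geq c^k/f$. Hence $h^{-1}\leq C(\cT+u_{tt}^{-1})$. With $D=(\p_t,\nabla)$, the assumption \eqref{hyp} then gives
\begin{equation}\label{h}
1+\frac{|Dh|+|D^2h|}{h}\leq C\e\,(\cT+u_{tt}^{-1}).
\end{equation}

Along a line $R_u+s\dot R$ we have, at $s=0$,
\[
\dot B=\dot W-\xi\otimes\dot Y-\dot Y\otimes\xi+\dot R_{00}\,\xi\otimes\xi,\qquad
\ddot B=-\frac2{u_{tt}}(\dot Y-\dot R_{00}\xi)^{\otimes2}.
\]
So $G'(\dot R)=\dot R_{00}/u_{tt}+\langle T,\dot B\rangle$. The concavity of $\sigma_k^{1/k}$ and the inequality $x^2+y^2/k\geq(x+y)^2/(k+1)$ give
\[
-G''(\dot R,\dot R)\geq\frac{G'(\dot R)^2}{k+1}+\frac2{u_{tt}}|\dot Y-\dot R_{00}\xi|_T^2 .
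\]
Differentiating the equation twice, we obtain
\begin{equation}\label{twice}
G'(\p_t^2R_u)\geq(k+1)\frac{h_{tt}}h+\frac2{u_{tt}}|\bn u_{tt}|_T^2,\qquad
G'(\Delta R_u)\geq(k+1)\frac{\Delta h}h .
\end{equation}

The linearization of $u\mapsto G(R_u)$ is
\[
L\phi=G'\begin{pmatrix}\phi_{tt}&\nabla\phi_t\\ \nabla\phi_t&\cL_{A_u}\phi\end{pmatrix},
\]
where $\cL_{A_u}\phi=\nabla^2\phi+\nabla u\otimes\nabla\phi+\nabla\phi\otimes\nabla u-\langle\nabla u,\nabla\phi\rangle g$. It is elliptic and has no term of order zero. For a function $\Psi$ of one variable,
\[
L\Psi(\phi)=\Psi'L\phi+\Psi''\big(u_{tt}^{-1}\phi_t^2+|\bn\phi|_T^2\big).
\]
Since $\bn t=-\xi$ and $\bn u_t=0$, we have
\begin{equation}\label{Lt}
L\Psi(t)=\Psi''(t)\,q,\qquad L(u_t^2)=2u_{tt}+2(k+1)u_t\,h_t/h .
\end{equation}

\begin{prop}
With $z=\log u_{tt}$, we have
\begin{align}
Lz&\geq\frac{(k+1)h_{tt}}{h\,u_{tt}}+|\bn z|_T^2-\frac{z_t^2}{u_{tt}}-K\cT,\label{Lz}\\
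L\big(\Delta u+2|\nabla u|^2\big)&\geq\cT\big(|\nabla^2u|^2-C|\nabla^2u|-C\big)-(C+4Ku_{tt})\,q.\label{Lap}
\end{align}
\end{prop}

\begin{proof}
We have $\p_t^2A_u=\cL_{A_u}u_{tt}+2N(\nabla u_t)$ and $2\langle T,N(\nabla u_t)\rangle\leq\cT|\nabla u_t|^2\leq K\cT u_{tt}$. So \eqref{Lz} follows from \eqref{twice} and the chain rule.

For \eqref{Lap}, recall that $|\nabla u|\leq C$ by \eqref{boot}. Write $\nabla u_p=\nabla^2u(e_p,\cdot)$ and $\bn u_p=\nabla u_p-u_{pt}\xi$. Commuting derivatives gives
\begin{gather*}
\Delta A_u=\cL_{A_u}\Delta u+2\sum_pN(\nabla u_p)+O(1+|\nabla^2u|),\\
\Delta\nabla u_t=\nabla\Delta u_t+Ric(\nabla u_t).
\end{gather*}
The Ricci term contributes at most $C\cT|\xi||\nabla u_t|\leq C\cT(1+|\nabla^2u|)$, by \eqref{K}. Thus \eqref{twice} and \eqref{h} give
\[
L\Delta u\geq\cT|\nabla^2u|^2-2\sum_p|\nabla u_p|_T^2-C\cT(1+|\nabla^2u|)-Cq .
\]
Differentiating the equation once in space gives
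\[
L|\nabla u|^2\geq2\sum_p|\bn u_p|_T^2-C(\cT+q).
\]
It remains to note that
\[
2\sum_p|\nabla u_p|_T^2\leq4\sum_p|\bn u_p|_T^2+4|\nabla u_t|^2|\xi|_T^2\leq4\sum_p|\bn u_p|_T^2+4Ku_{tt}\,q. \qedhere
\]
\end{proof}

\subsection{$C^2$ estimates}
We begin with the space directions.

\begin{lemma}\label{space}
We have $K+|\nabla^2u|\leq C$ and $|\nabla(u-u_i)|\leq C\sqrt\e$ for $i=0,1$.
\end{lemma}

\begin{proof}
By \eqref{boot}, $(-\sqrt\rho)''=\frac14\rho^{-3/2}\geq4u_{tt}$. So by \eqref{Lt} and \eqref{Lap}, the continuous function
\[
H=\Delta u+2|\nabla u|^2+Ct^2-K\sqrt\rho
\]
satisfies $LH\geq\cT(|\nabla^2u|^2-C|\nabla^2u|-C)$ for $0<t<1$. Hence $|\nabla^2u|\leq C$ at a maximum point of $H$, whether this point is interior or on the boundary. It follows that $H\leq C$. Since $\sqrt\rho\leq\frac12$, we get $K\leq C+K/2$. This bounds $K$, and hence $|A_u|$ and $|\nabla^2u|$. The last assertion follows from \eqref{c0} by interpolation on $M$.
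\end{proof}

\begin{lemma}\label{w}
If $\e$ is small, there is a smooth function $w$ with
\[
Lw\geq\cT,\qquad w(0,\cdot)=0,\qquad |w|+|w_t|+|\nabla w|^2\leq C\e .
\]
\end{lemma}

\begin{proof}
Let $v=u_0-u$. Then $A_{u_0}-A_u=\cL_{A_u}v+N(\nabla v)$, and $G'(R_u)=k+1$ by homogeneity. By \eqref{hyp}, \eqref{h} and Lemma \ref{space},
\[
Lv=\langle T,A_{u_0}\rangle-\langle T,N(\nabla v)\rangle-(k+1)\geq(\Lambda^{-1}-C\e)\cT-C\e q .
\]
Take $w=2\Lambda v+C\e t^2$.
\end{proof}

The next lemma improves the second inequality in \eqref{boot}. It uses no boundary estimate, which is why $\e$ does not depend on third derivatives of the endpoints.

\begin{lemma}\label{time}
If $\e$ is small, then
\[
\rho^{3/2}u_{tt}\leq\tfrac1{32},\qquad u_{tt}\leq\tfrac1{32}+2\max_{\p X}u_{tt}.
\]
\end{lemma}

\begin{proof}
Let $\theta\in\{0,\frac32\}$ and $\l\geq1$, and consider
\[
\Phi=z+\theta\log\rho+\l(w+u_t^2).
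\]
Suppose that $\Phi$ has an interior maximum at a point where $\rho^\theta u_{tt}\geq1/64$. We compute at this point, with constants independent of $\l$. By \eqref{K} and Lemmas \ref{space} and \ref{w},
\[
u_{tt}\geq\tfrac1{64},\qquad \theta/\rho\leq Cu_{tt},\qquad |\xi|^2\leq C/u_{tt}\leq C,\qquad |\bn w|^2\leq C\e .
\]
Put $\Theta=\cT+u_{tt}$. The right side of \eqref{h} is at most $C\e\Theta$. The condition $D\Phi=0$ gives
\[
\bn z=\theta\frac{\rho'}\rho\xi-\l\bn w,\qquad
|z_t|=\Big|\theta\frac{\rho'}\rho+\l w_t+2\l u_tu_{tt}\Big|\leq C(1+\l\e)u_{tt}.
\]
We insert this in \eqref{Lz}, using $|Y-Z|_T^2\geq\frac23|Y|_T^2-2|Z|_T^2$ and $\frac23\theta^2=\theta$. The result is
\[
Lz\geq\theta\frac{\rho'^2}{\rho^2}|\xi|_T^2-C(1+\l^2\e)\Theta .
\]
On the other hand, by \eqref{Lt},
\[
L(\theta\log\rho)=-\theta\Big(\frac2\rho+\frac{\rho'^2}{\rho^2}\Big)\Big(\frac1{u_{tt}}+|\xi|_T^2\Big)\geq-\theta\frac{\rho'^2}{\rho^2}|\xi|_T^2-C\Theta,
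\]
and $L(w+u_t^2)\geq\cT+2u_{tt}-C\e^2\Theta\geq\Theta/2$. Adding these inequalities,
\[
0\geq L\Phi\geq\big(\l/2-C-C\l^2\e\big)\Theta .
\]
This is a contradiction if we choose $\l$ large and then $\e$ small.

Thus $\rho^\theta u_{tt}<1/64$ at any interior maximum of $\Phi$. Decreasing $\e$, we may assume that the oscillation of $\l(w+u_t^2)$ is at most $\log2$. When $\theta=\frac32$ the maximum of $\Phi$ is interior, and we get the first inequality. The case $\theta=0$ gives the second.
\end{proof}

The boundary estimate is now a barrier argument of the kind used in \cite{GS}.

\begin{lemma}\label{bdry}
If $\e$ is small, then $u_{tt}+|\nabla u_t|\leq C'$ on $X$.
\end{lemma}

\begin{proof}
Let $V$ belong to a fixed finite set of vector fields spanning $TM$. Differentiating the equation along $V$,
\[
\big|L(Vu)-(k+1)Vh/h\big|\leq C\cT\big(1+|\nabla^2u|+|\xi||\nabla u_t|\big)\leq C\cT .
\]
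So $|L(V(u-u_0))|\leq C'(\cT+q)$. For small $\e$ we have $|w|\leq t$, and then $\underline w=w+t^2-3t$ satisfies $L\underline w\geq\cT+q$ and $-4t\leq\underline w\leq-t$. The maximum principle gives $C'\underline w\pm V(u-u_0)\leq0$ for a large $C'$. Hence $|\nabla u_t|\leq C'$ at $t=0$. The same holds at $t=1$ by symmetry. The equation now bounds $u_{tt}$ on $\p X$, Lemma \ref{time} bounds it on $X$, and \eqref{K} bounds $|\nabla u_t|$.
\end{proof}

\subsection{Solving the equation and uniqueness}
We first prove a comparison principle. The perturbation used in it is the barrier from the gradient estimate of \cite{GS}. Related perturbations appear in \cite{LNW}.

\begin{prop}\label{compare}
Let $u,\tilde u$ be viscosity solutions with the same $f$ and with boundary values in $\cC$. If one of them is Lipschitz, then $\max_X(u-\tilde u)=\max_{\p X}(u-\tilde u)$.
\end{prop}

\begin{proof}
Let $u^\eta=u+\eta(e^{-2u}+bt^2)$. For small $\eta>0$, any function touching $u^\eta$ from above is locally of the form $\phi^\eta=\phi+\eta(e^{-2\phi}+bt^2)$, where $\phi$ touches $u$ from above. Put $\theta=2\eta e^{-2\phi}\in(0,1)$. Then
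\[
R_{\phi^\eta}=(1-\theta)R_\phi+\theta\diag\big(be^{2\phi},\,A-(1-\theta)N(\nabla\phi)\big)+2\theta\,D\phi\otimes D\phi .
\]
Since $\nabla\phi\otimes\nabla\phi\leq2D\phi\otimes D\phi+2\phi_t^2dt^2$, we get
\[
R_{\phi^\eta}\geq(1-\theta)R_\phi+\theta\diag\big(be^{2\phi}-2\phi_t^2,\,A\big).
\]
At a touching point $\phi$ and $\phi_t$ are bounded, by \eqref{ut}. Choose $\kappa>0$ with $A-\kappa g\in\G$. For $b$ large, independent of $\eta$, the last block diagonal matrix minus $\kappa I$ lies in $\cS$, and $F^{1/(k+1)}\geq h+1$ on it, where $h=f^{1/(k+1)}$. By concavity there is $c=c(\eta)>0$ such that, at every touching point,
\begin{equation}\label{strict}
R_{\phi^\eta}-cI\in\overline\cS,\qquad F(R_{\phi^\eta}-cI)^{\frac1{k+1}}\geq h+c .
\end{equation}

Suppose that $u^\eta-\tilde u$ has an interior maximum at $p_0$. In coordinates near $p_0$, maximize
\[
u^\eta(p)-|p-p_0|^4-\tilde u(p')-\tfrac j2|p-p'|^2 .
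\]
We apply \cite[Lemma 3.1 and Theorem 3.2]{CIL}. As $j\to\infty$, the maximum points satisfy $p,p'\to p_0$ and $j|p-p'|^2\to0$. There are a limiting superjet $(j(p-p'),H)$ of $u^\eta-|\cdot-p_0|^4$ at $p$ and a limiting subjet $(j(p-p'),H')$ of $\tilde u$ at $p'$ such that
\[
H(\zeta,\zeta)-H'(\zeta',\zeta')\leq3j|\zeta-\zeta'|^2\quad\text{for all }\zeta,\zeta'.
\]
The vectors $j(p-p')$ are bounded, because one of the two functions is Lipschitz. Form the matrices $R,R'$ of the corresponding jets of $u^\eta,\tilde u$ in a smooth orthonormal frame $\p_t,e_1,\dots,e_n$. Their lower order terms differ by $o(1)$. Taking $\zeta,\zeta'$ with equal components in this frame, we get $R\leq R'+o(1)I$. By \eqref{strict}, $R'\in\cS$ and $F(R')>f(p')$ for large $j$. This is impossible for a limiting subjet of $\tilde u$. So the maximum of $u^\eta-\tilde u$ is on $\p X$, and we let $\eta\to0$.
\end{proof}

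\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{compare}, any viscosity solution agrees with the Lipschitz solution of Theorem \ref{known2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\e$ so that the estimates above hold with $2\Lambda$ in place of $\Lambda$, and so that $C\sqrt\e\leq\frac12$ in Lemma \ref{space}. The function $u_0-\eta\rho$ solves \eqref{GS} with both endpoints equal to $u_0$ and right side $f_0=2\eta\sigma_k(A_{u_0})$. For small $\eta>0$ it satisfies \eqref{boot}, and $|f_0^{1/(k+1)}|_{C^2}\leq\e$. For $s\in[0,1]$ consider the data
\[
u_0,\qquad u_{1,s}=(1-s)u_0+su_1,\qquad f_s=\big((1-s)f_0^{\frac1{k+1}}+sf^{\frac1{k+1}}\big)^{k+1}.
\]
By interpolation $|\nabla(u_1-u_0)|^2\leq C\e$. So by \eqref{mix}, after decreasing $\e$, these data satisfy \eqref{hyp} with $2\Lambda$.

Let $I$ be the set of $s$ for which there is a smooth admissible solution satisfying \eqref{boot}. Then $0\in I$. By Lemmas \ref{space} and \ref{time}, such a solution satisfies \eqref{boot} strictly. The operator $L$ is invertible with Dirichlet conditions, so $I$ is open by the implicit function theorem. The solutions for $s\in I$ are bounded in $C^2(X)$, and $f_s$ has a positive lower bound. Hence $R_u$ stays in a compact subset of $\cS$, where the equation is concave and uniformly elliptic. The Evans-Krylov estimates up to the boundary and Schauder theory \cite[Chapter 17]{GT} bound all derivatives, so $I$ is closed. Thus $1\in I$.

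The stated bounds follow from \eqref{c0} and Lemmas \ref{space}, \ref{time} and \ref{bdry}. Uniqueness follows from Proposition \ref{compare}. Letting $f$ be a constant which tends to zero, we obtain a $C^{1,1}$ geodesic.
\end{proof}

\section{Loss of regularity}

\subsection{A minimum principle}
We call $v\in C(M)$ \emph{weakly admissible} if $A_\phi\in\bG$ at every local maximum point of $v-\phi$, for every local $C^2$ function $\phi$. The following is a version of Kiselman's minimum principle \cite{Kis}. Ross and Witt Nystr\"om proved such principles for convex subequations \cite{RW1} and for semiconcave subsolutions \cite{RW2}. Our equation is not convex in the gradient when $2k>n$, and we use the continuity of $\nabla u$ to freeze the gradient terms.

\begin{lemma}\label{minimum}
Let $u$ be a viscosity solution which is $C^1$ on $(0,1)\times M$, and let $0\leq t_0<t_1\leq1$. Then $v=\min_{t\in[t_0,t_1]}u(t,\cdot)$ is weakly admissible.
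\end{lemma}

\begin{proof}
We use only that $R_\phi\in\overline\cS$ for functions touching $u$ from above, so we may assume $[t_0,t_1]=[0,1]$. Suppose that $v-\phi$ has a local maximum at $x_1$ and $A_\phi(x_1)\notin\bG$. Adding $\dist(\cdot,x_1)^4$ to $\phi$, we make the maximum strict.

As in \cite{ACLR}, replace $u$ by $u-\eta\log\rho$. This preserves the property of $u$ that we use, and the new $v$ converges uniformly to the old one as $\eta\to0$, by Dini's theorem. After moving $x_1$ slightly and making the maximum strict again, we may therefore assume that $u$ is strictly convex in $t$ and tends to $+\infty$ at $t=0,1$. The minimizer $t(x)$ is then unique, interior and continuous in $x$. Since $u$ is $C^1$, the function $v$ is differentiable, with $\nabla v(x)=\nabla u(t(x),x)$. In particular $\nabla u=\nabla\phi$ at $p_1=(t(x_1),x_1)$.

Use normal coordinates at $x_1$. Separate $A_\phi(x_1)$ from $\bG$ by a linear functional, and add a small multiple of the trace. This gives a positive definite matrix $S$ and $c,\kappa>0$ with
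\[
\langle S,W\rangle\geq c|W|\ \text{ on }\bG,\qquad \langle S,A_\phi(x_1)\rangle=-2\kappa .
\]
Then $S^{ij}W_{ij}\geq0$ for all tensors $W\in\bG$ at all points near $x_1$. For a constant vector $\xi\in\R^n$, put
\[
D_\xi=S^{ij}(\p_i-\xi_i\p_t)(\p_j-\xi_j\p_t).
\]
If $R\in\cS$, then $W-\xi\otimes Y-Y\otimes\xi+R_{00}\,\xi\otimes\xi\geq B$. So this matrix lies in $\bG$ for all $R\in\overline\cS$. As $\nabla u$ is continuous, there is a neighborhood of $p_1$, independent of $\xi$, in which
\begin{equation}\label{frozen}
D_\xi u\geq S^{ij}\p_i\p_j\phi(x_1)+\kappa
\end{equation}
in the viscosity sense.

The inequality \eqref{frozen} is linear and degenerate elliptic, with constant coefficients. It passes to sup-convolutions, which are semiconvex, and so it holds in the sense of distributions. Let $u^\nu$ be a mollification of $u$ at scale $\nu$, plus $\nu t^2$. Then $u^\nu$ satisfies \eqref{frozen} for all $\xi$ near $p_1$, and $u^\nu_{tt}>0$.

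Fix a small interval $I$ around $t(x_1)$, and then a small closed ball around $x_1$ on which $t(x)$ is interior to $I$. For small $\nu$, the minimum $v^\nu=\min_Iu^\nu$ is attained in the interior of $I$. So $v^\nu$ is smooth on the ball, and it converges uniformly to $v$. At the minimizer, with $\xi_i=\p_iu^\nu_t/u^\nu_{tt}$,
\[
S^{ij}\p_i\p_jv^\nu=D_\xi u^\nu\geq S^{ij}\p_i\p_j\phi(x_1)+\kappa .
\]
But $v^\nu-\phi$ has local maxima at points tending to $x_1$. This is a contradiction.
\end{proof}

\subsection{Failure of $C^1$ regularity when $2k>n$}
In this subsection $2k>n$, so that $0\leq\mu<1$ and $\beta>0$ in \eqref{beta}. Changing the background metric, we may assume $u_*=0$. Fix $x_0\in M$. By \eqref{cutoff}, the functions $\chi_r\cdot(2I-A(x_0))[x]$ are admissible for small $r$. They are bounded in $C^2$ and tend to zero in $C^{1,\alpha}$. So after a second change of background we may assume
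\[
A(x_0)=2g .
\]
We use normal coordinates $x=(x',y)$ at $x_0$, where $y=x^n$, and a smooth orthonormal frame equal to the coordinate frame at $x_0$. Fix an integer $J$ with $J(1-\alpha)>7$, and put $\kappa=\beta/(2k)$.

\begin{lemma}\label{formal}
There are polynomials $a^\delta(x)$ of fixed degree, depending smoothly on $\delta$ near $0$, such that
\begin{gather*}
a^\delta(0)=0,\qquad da^\delta(0)=\delta\,dy,\qquad A_{a^\delta}(0)=S_0+\kappa\delta^2e_n\otimes e_n,\\
P(A_{a^\delta})=\kappa\delta^2+O(|x|^{2J+1})\quad\text{uniformly in }\delta .
\end{gather*}
\end{lemma}

\begin{proof}
The first line determines the terms of degree at most two, and gives $P(A_{a^\delta})(0)=\kappa\delta^2$. Adding a homogeneous polynomial $Q$ of degree $j+2\geq3$ changes $P(A_{a^\delta})$ by
\[
(\p_y^2+c(\delta)\Delta_{x'})Q+O(|x|^{j+1}),
\]
with $c$ smooth. This operator maps the polynomials $Q$ divisible by $y^2$ bijectively onto the homogeneous polynomials of degree $j$, since it is triangular with respect to the degree in $y$. So we can remove the terms of degree $j=1,\dots,2J$ one after another.
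\end{proof}

Let $r>0$ be small, and set
\[
\delta=r^J,\qquad d=r^3,\qquad \eta=r\delta^2d^2 .
\]
Constants are now independent of $r$. On $\B_r$ write
\[
a=a^\delta=m+\delta\psi,\qquad b=a^{-\delta}=m-\delta\psi .
\]
The functions $m,\psi$ are bounded in $C^2$ and vanish at $0$, and $d\psi=dy+O(r)$. Both $P(A_a)$ and $P(A_b)$ equal $(\kappa+O(r))\delta^2$, so $a$ and $b$ are admissible on $\B_r$. The tensor $A_{a^\delta}-A_{a^{-\delta}}$ is smooth in $(\delta,x)$, and it vanishes when $\delta=0$ or $x=0$. Hence it is $O(\delta r)$, and $\bar A=\frac12(A_a+A_b)\in\G$ also satisfies $P(\bar A)=(\kappa+O(r))\delta^2$.

Consider the linear functional $\ell_x=\langle P'(\bar A(x)),\cdot\,\rangle$. It is nonnegative on $\bG$, and $P'(\bar A)=P'(S_0)+O(r)$. We have $A_m=\bar A-\delta^2N(\nabla\psi)$ and $\ell_x(\bar A)=kP(\bar A)$. So \eqref{beta} gives
\begin{equation}\label{bad}
\ell_x(A_m)=\big(-\beta/2+O(r)\big)\delta^2\quad\text{on }\B_r .
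\end{equation}
Thus the average $m$ of $a$ and $b$ is not admissible.

Next we extend $a$ and $b$ to $M$. On $\B_r$ both equal $(S_0-2I)[x]+O(r^3)$, and $-3I\leq S_0-2I\leq-I$. Put
\[
\hat a=\rmax_{r^2/8}(a,-r^2/4),\qquad \hat b=\rmax_{r^2/8}(b,-r^2/4).
\]
These functions equal $a$ and $b$ on $\overline\B_{r/4}$, and equal $-r^2/4$ near $\p\B_r$. Extended by this constant, they belong to $\cC$. Since $|\nabla a|+|\nabla b|\leq Cr$ and $|a-b|\leq C\delta r$ on $\B_r$, we have
\begin{equation}\label{norms}
|\hat a|_{C^1}+|\hat b|_{C^1}\leq Cr,\qquad |\hat a|_{C^2}+|\hat b|_{C^2}\leq C,\qquad |\nabla(\hat a-\hat b)|\leq C\delta .
\end{equation}
Our endpoints are the following elements of $\cC$:
\[
\bar u_0=\rmax_\eta(\hat a+\delta d,\ \hat b-\delta d),\qquad
\bar u_1=\rmax_\eta(\hat a-\delta d,\ \hat b+\delta d).
\]
By \eqref{norms}, $\bar u_i-\hat b$ has gradient $O(\delta)$ and Hessian $O(1+\delta^2/\eta)=O(r^{-7})$. So its gradient has $C^\alpha$ seminorm $O(r^{J(1-\alpha)-7\alpha})$. It follows that
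\begin{equation}\label{close}
\bar u_0,\bar u_1\to0\quad\text{in }C^{1,\alpha}\text{ as }r\to0 .
\end{equation}

\begin{prop}\label{obstruction}
For small $r$, there is no weakly admissible function $v$ with $v\leq\min(\bar u_0,\bar u_1)+\eta$ and $v(x_0)\geq-\eta$.
\end{prop}

\begin{proof}
Suppose that $v$ exists. On $\overline\B_{r/4}$ we have $\bar u_0\leq m+\delta|\psi+d|+\eta$ and $\bar u_1\leq m+\delta|\psi-d|+\eta$. So on the slab $\Omega=\{|x|\leq r/4,\ |\psi|\leq d\}$,
\begin{equation}\label{upper}
v\leq m+\delta(d-|\psi|)+2\eta .
\end{equation}
We use the test function
\[
\phi=m+\delta^2\zeta,\qquad \zeta=\frac\beta4(\psi^2-d^2)+\omega\,(4d^2-\psi^2),\qquad \omega=\frac\beta{32}e^{|x|^2/r^3}.
\]
At $x_0$ we have $\zeta=-\beta d^2/8$, and so $v-\phi\geq\beta\delta^2d^2/8-\eta>2\eta$. Let $x_1$ be a maximum point of $v-\phi$ on $\Omega$. Where $|\psi|=d$, we have $\zeta\geq0$ and $v-\phi\leq2\eta$. Hence $|\psi(x_1)|<d$. Moreover \eqref{upper} gives $v-\phi\leq2\delta d-3\omega\delta^2d^2$ on $\Omega$, and therefore
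\begin{equation}\label{omega}
\omega(x_1)\,\delta d\leq1 .
\end{equation}
On $|x|=r/4$ we have $\omega\delta d=\frac\beta{32}e^{1/(16r)}r^{J+3}>1$. So $x_1$ is an interior point of $\Omega$, and $A_\phi(x_1)\in\bG$.

On $\Omega$ we have $\omega\geq\beta/32$, $|\nabla\omega|\leq Cr^{-2}\omega$ and $|\nabla^2\omega|\leq Cr^{-4}\omega$. Since $|\psi|\leq d=r^3$, this gives
\[
|\nabla\zeta|\leq C\omega d,\qquad \nabla^2\zeta=(\beta/2-2\omega)\,e_n\otimes e_n+O(r\omega).
\]
At $x_1$ we also have $\delta^2|\nabla\zeta|^2\leq C\omega\delta d$, by \eqref{omega}. Now $A_\phi=A_m+\delta^2\cL_{A_m}\zeta+\delta^4N(\nabla\zeta)$. Using \eqref{bad}, we obtain
\[
\delta^{-2}\ell_{x_1}(A_\phi)=-\frac\beta2+\frac\beta2-2\omega+O(r\omega)<0 .
\]
This contradicts $A_\phi(x_1)\in\bG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a small $r$. From now on constants may depend on $r$.

(1) Take $u_i=\bar u_i$. These are as close to $u_*$ as we wish, by \eqref{close}. If $\sup f$ is small enough, Lemma \ref{barrier} shows that any viscosity solution satisfies
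\[
u\geq\hat a+\delta d(1-2t)-\eta,\qquad u\geq\hat b-\delta d(1-2t)-\eta .
\]
Averaging these inequalities gives $u(t,x_0)\geq-\eta$ for all $t$. Also $\min_tu\leq\min(\bar u_0,\bar u_1)$. By Proposition \ref{obstruction}, $\min_tu$ is not weakly admissible. By Lemma \ref{minimum}, $u$ is not $C^1$.

(2) We choose $f$ so as to carry the given endpoints to $\bar u_0,\bar u_1$ in a short time. Let $\pi_i(s)$, $s\in[0,1]$, be a smooth path in $\cC$ from $u_i$ to $\bar u_i$ which is constant near $s=1$. For a large constant $c$, the functions $U_i=\pi_i+c(1-s)^2-c$ satisfy $R_{U_i}\in\cS$. For $0<\tau<\frac14$, set
\[
U=U_0(t/\tau)\ \text{ for }t\leq\tau,\qquad U=U_1((1-t)/\tau)\ \text{ for }t\geq1-\tau .
\]
Then $R_U\in\cS$. At $t=\tau$ and $t=1-\tau$ we have $U_t=0$, and $U$ equals $\bar u_0-c$ and $\bar u_1-c$ respectively. Choose a smooth $f>0$ which equals $F(R_U)$ on these two end intervals and satisfies $\int_\tau^{1-\tau}\max_Mf\,dt\leq\tau$. Suppose that $u$ is a viscosity solution which is $C^1$ on $(0,1)\times M$.

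We extend $U$ continuously over $[\tau,1-\tau]$ in two ways. The extension $U^+$ is affine in $t$. The extension $U^-$ is a fixed smooth path in $\cC$ from $\bar u_0-c$ to $\bar u_1-c$, reparametrized affinely, plus a function $\chi(t)$ with
\[
\chi(\tau)=\chi(1-\tau)=0,\qquad \chi''=C(1+\max_Mf).
\]
For $C$ large, independent of $\tau$, we have $R_{U^-}\in\cS$ and $F(R_{U^-})>f$ on the middle interval. There we also have $|U^\pm_t|<\l$, with $\l$ independent of $\tau$. Let $e(t)=\min(t,\tau,1-t)$. We claim that
\[
U^--\l e\leq u\leq U^++\l e .
\]
Indeed, let $\nu>0$ and $\phi=U^++\l e+\nu\rho$. The function $u-\phi$ has no maximum at $t=\tau$ or $t=1-\tau$, because $\phi$ has a concave corner there and $u$ is $C^1$. It has none in the middle interval, where $\phi_{tt}<0$. It has none inside the end intervals, where $F(R_\phi)<f$. So $u\leq\phi$, and we let $\nu\to0$. The lower bound follows in the same way with $\phi=U^--\l e-\nu\rho$. This function has convex corners, and elsewhere it satisfies $R_\phi\in\cS$ and $F(R_\phi)>f$.

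Thus $u+c$ is within $\l\tau$ of $\bar u_0$ at $t=\tau$, and within $\l\tau$ of $\bar u_1$ at $t=1-\tau$. Let $v=\min_{[\tau,1-\tau]}(u+c)$. Then $v\leq\min(\bar u_0,\bar u_1)+\l\tau$. Applying Lemma \ref{barrier} on $[\tau,1-\tau]$ as in (1), we get $v(x_0)\geq-C\tau$. For small $\tau$ this contradicts Lemma \ref{minimum} and Proposition \ref{obstruction}.
\end{proof}

\subsection{Failure of $C^2$ regularity}
We show that $C^2$ regularity would imply a unique continuation property, and that this property fails.

\begin{proof}[Proof of Theorem \ref{main3}]
Since $k<n$, the matrix $P'(S_0)$ is positive definite. Let $\Delta_0=P'(S_0)^{ij}\p_i\p_j$ on $\R^n$. The function $S_0[x]$ is $\Delta_0$-harmonic, vanishes at $0$, and is positive somewhere on $\p\B_1$. So the $\Delta_0$-harmonic function with boundary values $\min(S_0[x],0)$ is negative at $0$. Perturbing it, we find $\Phi\in C^\infty(\overline\B_1)$ and $\kappa>0$ with
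\[
\Delta_0\Phi<0\ \text{ on }\overline\B_1,\qquad \Phi(0)<0,\qquad \Phi\geq\min(S_0[x],0)+\kappa\ \text{ on }\p\B_1 .
\]
In normal coordinates at a point $x_0$, put, for $s\in[0,1]$,
\[
u_0=\chi_r\cdot\big(S_0+\kappa I-A(x_0)\big)[x],\qquad u_{1,s}=u_0-s(\chi_r-\chi_{r^3})S_0[x].
\]
By \eqref{cutoff}, on $\B_r$ we have
\[
A_{u_{1,s}}=(1-\chi_r)A(x_0)+\chi_r\kappa I+\big((1-s)\chi_r+s\chi_{r^3}\big)S_0+o(1).
\]
So for small $r$, Theorem \ref{main1} applies to all pairs $(u_0,u_{1,s})$, with $\Lambda$ independent of $r$ and $s$. Let $u^s$ be the resulting $C^{1,1}$ geodesics, and let
\[
w^s=u_0-\min_tu^s\geq0 .
\]
By Proposition \ref{compare}, $w^s$ depends continuously on $s$ in $C^0(M)$, and $w^0=0$.

We first show that $w^1(x_0)>0$. Let $\phi=r^4\Phi(x/r^2)-A(x_0)[x]$. On $\p\B_{r^2}$ we have $\phi\geq\min(u_0,u_{1,1})\geq\min_tu^1$. On $\B_{r^2}$ we have $\langle P'(S_0),A_\phi\rangle<0$ for small $r$, so $A_\phi\notin\bG$. By Lemma \ref{minimum}, $\min_tu^1\leq\phi$ on $\B_{r^2}$. Since $\phi(x_0)<0=u_0(x_0)$, the claim follows. We now fix $r$.

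On $\Omega=\B_{r^6}$ the two endpoints agree. So there $u_0-u^s$ is a nonnegative concave function of $t$, which vanishes at $t=0,1$. Choose $c>0$ such that $u_0-c\dist(\cdot,x)^2$ is admissible on $\overline\Omega$ for every $x\in\Omega$. We use these functions in Lemma \ref{barrier}, on geodesic balls of radius $\sigma$. This gives the nondegeneracy property familiar from the obstacle problem:
\begin{equation}\label{nondeg}
\text{if }w^s\leq c\sigma^2\text{ on }\B_{2\sigma}(x)\subset\Omega,\text{ then }w^s=0\text{ on }\B_\sigma(x).
\end{equation}

Suppose that for every $s$ there is $t_s\in(0,1)$ with $u^s(t_s,\cdot)\in C^2(M)$. Let $Z_s$ be the interior of $\{w^s=0\}\cap\Omega$. At a point $x\in\Omega\cap\overline{Z_s}$, the $2$-jet of $u_0-u^s(t_s,\cdot)$ vanishes. By concavity in $t$,
\[
w^s\leq\frac{u_0-u^s(t_s,\cdot)}{\min(t_s,1-t_s)}=o\big(\dist(\cdot,x)^2\big).
\]
So $x\in Z_s$, by \eqref{nondeg}. Hence $Z_s$ is either empty or all of $\Omega$.

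The set $\{s:Z_s=\Omega\}$ contains $0$ and is closed. It is also open, because \eqref{nondeg} and the continuity of $w^s$ show that $Z_{s'}$ is nonempty for $s'$ near a point of this set. Thus $Z_1=\Omega$, which contradicts $w^1(x_0)>0$. Therefore, for some $s$, no interior slice of $u^s$ is $C^2$.
\end{proof}

\section{Appendix}

\subsection{The geodesic between two round metrics}
On the sphere the obstruction can be computed explicitly. Let $2k>n$, and put $\gamma=\beta/(1-\beta)=(2k-n)/n$.

\begin{prop}
Let two round metrics on $S^n$ differ by the dilation $x\mapsto e^{2L}x$, $L>0$, in stereographic coordinates. If $\tanh^2(\gamma L)>\beta$, then the geodesic between them is not $C^1$ on $(0,1)\times S^n$. For $n=3$ and $k=2$ the condition is $e^{2L}>27$.
\end{prop}

\begin{proof}
Away from the poles we use the cylinder $\R\times S^{n-1}$ as background, with $y=\log|x|$. Up to a translation in $y$ and an additive constant, the endpoints are
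\[
u_0=\log\big(2\cosh(y+L)\big),\qquad u_1=\log\big(2\cosh(y-L)\big).
\]
For $V=V(y)$, the eigenvalues of $A_V$ are $\frac12(1-V'^2)$, with multiplicity $n-1$, and $V''-\frac12(1-V'^2)$. With $e_n=\p_y$, this gives
\begin{equation}\label{radial}
\langle P'(S_0),A_V\rangle=V''-\beta(1-V'^2)=\frac{(e^{\beta V})''-\beta^2e^{\beta V}}{\beta e^{\beta V}} .
\end{equation}
For $|s|<2L$, define $p\in(0,1)$ by $e^{-\gamma s}=pe^{2\gamma L}+(1-p)e^{-2\gamma L}$, and put
\[
V_s=\frac1\beta\log\Big(p^{1-\beta}e^{\beta(y+L)}+(1-p)^{1-\beta}e^{-\beta(y+L)}\Big).
\]
By \eqref{radial}, $A_{V_s}$ is a positive multiple of $S_0$. H\"older's inequality gives $V_s\leq u_0$. The function $V_s+s$ is given by the same formula with $L,p$ replaced by $-L,\,pe^{\gamma(s+2L)}$, and so $V_s+s\leq u_1$. When $s=0$, equality holds at $y=-(1+\gamma)L$ and at $y=(1+\gamma)L$ respectively.

Suppose that the geodesic $u$ is $C^1$, and let $v=\min_tu$. For $\eta>0$, the quantity \eqref{radial} is negative for $V=\beta^{-1}\log(e^{\beta V_0}+\eta)$. Applying Lemma \ref{minimum} and letting $\eta\to0$, we get $v\leq V_0$ for $|y|\leq(1+\gamma)L$.

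On the other hand, $u\geq V_s+st$. To see this, take $c$ with $u_0-c\leq\min(u_0,u_1-s)$, and let $\tilde V=\log((1-\eta)e^{V_s}+\eta e^{u_0-c})$. By \eqref{mix}, $\tilde V$ is admissible away from the poles. So $u-\tilde V-st+\eta\rho$ has no interior minimum there. Near a pole, $\tilde V-u_0$ equals a constant plus $(c'+o(1))\dist^{2\beta}$, with $c'>0$ and $2\beta\leq1$. Since $u$ is $C^1$, there is no interior minimum at a pole either. The function is nonnegative at $t=0,1$, and the claim follows as $\eta\to0$.

Averaging the bounds for $s$ and $-s$, we get $\frac12(V_s+V_{-s})\leq v\leq V_0$ at $y=0$. Hence $\p_s^2V_s(0)\leq0$ at $s=0$. To compute this derivative, let $a(s)=\gamma^{-1}\log p$, $b(s)=\gamma^{-1}\log(1-p)$ and $\varkappa=\coth(\gamma L)$. Then $V_s(0)=\beta^{-1}\log(e^{\beta(a+L)}+e^{\beta(b-L)})$. At $s=0$,
\[
a+L=b-L,\qquad b'-a'=\varkappa,\qquad a''=b''=-\frac\gamma4(\varkappa^2-1).
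\]
Since $\gamma-\beta=\beta\gamma$, we obtain
\[
\p_s^2V_s(0)\big|_{s=0}=-\frac\gamma4(\varkappa^2-1)+\frac\beta4\varkappa^2=\frac\gamma4(1-\beta\varkappa^2)>0,
\]
a contradiction. For $n=3$ and $k=2$ we have $\beta=\frac14$ and $\gamma=\frac13$, and $\tanh(L/3)>\frac12$ means $e^{2L}>27$.
\end{proof}

\end{document}
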